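\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathfrak D}
\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dN}{\mathbb N}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\gH}{\mathfrak H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Point interactions and the law of inertia]
{The Negative Spectrum of One-Dimensional Schr\"odinger Operators
with Point Interactions via the Law of Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goloschapova and Oridoroga proved that a 1--D Schr\"odinger operator
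with $\delta'$-interactions has as many negative squares as negative
strengths. We give a short proof. Differentiation carries the
quadratic form of the operator into the form of multiplication by
$\pm1$ in an $L^2$-space, and it has dense range because nonzero
constants are not square integrable. The theorem is then Sylvester's
law of inertia. The same argument yields their Jacobi matrix formula
and their counting algorithm for $\delta$-interactions.
\end{abstract}

\maketitle

\section{Introduction}

The operators studied in this paper are written formally as
\[
 \ell_{X,\alpha}=-\frac{d^2}{dx^2}+\sum_{k\in I}\alpha_k\delta_k,
 \qquad
 \ell_{X,\beta}=-\frac{d^2}{dx^2}
   +\sum_{k\in I}\beta_k\langle\cdot,\delta_k'\rangle\delta_k'.
\]
Here $I$ is $\dZ$, $\dN$ or $\{1,\dots,n\}$, the strengths
$\alpha_k,\beta_k$ are arbitrary real numbers, and $\delta_k$ is the
unit mass at $x_k$. The points of $X=\{x_k\}_{k\in I}$ are numbered
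from left to right, and the gaps $d_k:=x_{k+1}-x_k$ are required to
satisfy
\begin{equation}\label{gap}
 d_*:=\inf_k d_k>0.
\end{equation}
The precise meaning of these expressions is given by the operators
$L_{X,\alpha}$ and $L_{X,\beta}$ in $L^2(\dR)$, which act as
$f\mapsto-f''$ off $X$. Their domains consist of those
$f\in W_2^2(\dR\setminus X)$ which satisfy, for every $k\in I$,
\begin{align}
 L_{X,\alpha}:&\quad f(x_k+)=f(x_k-),
   & f'(x_k+)-f'(x_k-)&=\alpha_kf(x_k);\label{delta}\\
 L_{X,\beta}:&\quad f'(x_k+)=f'(x_k-),
   & f(x_k+)-f(x_k-)&=\beta_kf'(x_k).\label{deltaprime}
\end{align}
Under \eqref{gap} both operators are self-adjoint \cite{AGHH,BSW,GK},
though not necessarily semibounded. Self-adjointness is the only fact
about point interactions that the proofs of our theorems take from the
literature.

For finite $X$, the number $\kappa_-$ of negative eigenvalues was
studied by S.~Albeverio and L.~Nizhnik \cite{AN1,AN2}.
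N.~Goloschapova and L.~Oridoroga \cite{GO} treated infinite sets
satisfying \eqref{gap} and $\sup_kd_k<\infty$. They proved
\cite[Theorem~4.1]{GO} that
\begin{equation}\label{main}
 \kappa_-(L_{X,\beta})=\kappa_-(\beta):=\#\{k:\beta_k<0\},
\end{equation}
and they expressed $\kappa_-(L_{X,\alpha})$ through a Jacobi matrix
and through a recursion \cite[Theorems~3.1 and~3.5]{GO}. Their method
rests on boundary triplets and Weyl functions, followed in the case of
\eqref{main} by rank estimates and the evaluation of a family of
determinants. A.~Kostenko and M.~Malamud extended the boundary triplet
method to $d_*=0$ (see \cite{KM1} and the review \cite{KM2}), and
later developed the closed form approach to $\delta'$-interactions
\cite{KM3}. J.~Brasche and L.~Nizhnik \cite{BN} obtained a lower bound
of the type \eqref{main}, for interactions on compact null sets, from
piecewise quadratic test functions.

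The simplest earlier proof of \eqref{main} known to us, and the
closest to ours, is due to J.~Eckhardt, A.~Kostenko, M.~Malamud and
G.~Teschl \cite[Theorem~5.1]{EKMT}; it allows the strengths to form
any singular measure. They bound $\kappa_-$ from below by means of
triangular test functions, with slopes and supports adjusted to the
number and the size of the negative strengths so that the overlaps can
be estimated. These functions lie outside the domain of the operator,
so the argument needs the closed form and its identification with the
operator \cite[Section~4]{EKMT}. The upper bound comes from a finite
rank perturbation, and the infinite and the non-semibounded cases are
considered separately.

From \cite{EKMT} we take the measure $dx+\sum\beta_k\delta_k$, the
view of $f$ as a primitive of $f'$ with respect to it, and the
resulting identity \eqref{formbeta}. Our contribution is the
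observation that the derivatives of functions in
$\dom(L_{X,\beta})$ are \emph{dense} in
$L^2(dx+\sum|\beta_k|\delta_k)$. The law of inertia then gives both
inequalities in \eqref{main} at once (Theorem~\ref{thbeta}). No
negative subspace has to be constructed, and no closed forms,
perturbation arguments or case distinctions are needed. This proof
depends only on the two standard facts proved in
Section~\ref{prelim}, and it also applies in the generality of
\cite{EKMT} (Remark~\ref{measures}). In Section~\ref{secdelta} we
derive the theorems of \cite{GO} on $\delta$-interactions in the same
way. An upper bound on the gaps is never used.

\medskip
\textbf{Notation.}
The space $W_2^2(\dR\setminus X)$ consists of all $f\in L^2(\dR)$ such
that $f$ and $f'$ are locally absolutely continuous on
$\dR\setminus X$ and $f''\in L^2(\dR)$. Derivatives of such functions
are always taken on $\dR\setminus X$. We write $C_0^\infty$ for smooth
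compactly supported functions and $\|\cdot\|$ for the norm of
$L^2(\dR)$. Inner products are linear in the first argument, and
dimensions take values in $\{0,1,2,\dots,\infty\}$.

\section{Preliminaries}\label{prelim}

\textbf{The law of inertia.}
We count negative squares both for operators and for forms.

\begin{defn}
For a self-adjoint operator $A$ in a Hilbert space $\gH$, with
spectral measure $E_A$, put $\kappa_-(A):=\dim E_A(-\infty,0)\gH$.
Let $q[g]=q[g,g]$ be a Hermitian form on a vector space. A subspace is
called \emph{negative} if $q[g]<0$ for each of its vectors $g\ne0$.
The supremum of the dimensions of finite-dimensional negative
subspaces is denoted by $\kappa_-(q)$.
\end{defn}

Part (i) below is Glazman's variational lemma \cite{Gl}. Part (ii) is
Sylvester's law with a dense range in place of invertibility (for
congruences of this kind see, e.g., \cite{BH}).

\begin{prop}\label{inertia}
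{\rm(i)} If $A=A^*$, then $\kappa_-(A)=\kappa_-(a)$, where
$a[f]:=(Af,f)$ for $f\in\dom(A)$.

{\rm(ii)} Let $q$ be a bounded Hermitian form on a Hilbert space
$\cK$, and let $J$ be a linear map of a vector space into $\cK$ with
dense range. Then the form $f\mapsto q[Jf]$ has the same $\kappa_-$
as $q$.
\end{prop}

\begin{proof}
(i) If $f\in\dom(A)$ and $E_A(-\infty,0)f=0$, then $a[f]\ge0$. So
$E_A(-\infty,0)$ is injective on every negative subspace, and
$\kappa_-(a)\le\kappa_-(A)$. Conversely, the increasing subspaces
$E_A(-n,0)\gH\subset\dom(A)$ are negative, and their union is dense in
$E_A(-\infty,0)\gH$.

(ii) The map $J$ takes a negative subspace injectively onto a negative
subspace of $q$. Conversely, let $g_1,\dots,g_m$ be a basis of a
negative subspace of $q$. The matrix $(q[g_i,g_j])$ is negative
definite, and hence so is $(q[Jf_i,Jf_j])$ when each $Jf_i$ is close
enough to $g_i$. Then $f_1,\dots,f_m$ span an $m$-dimensional negative
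subspace.
\end{proof}

\textbf{Integration by parts.}
Condition \eqref{gap} justifies the first Green formula on the whole
of $W_2^2(\dR\setminus X)$.

\begin{prop}\label{green}
If $f\in W_2^2(\dR\setminus X)$, then $f'\in L^2(\dR)$,
$\{f(x_k\pm)\}\in l^2$, and
\begin{equation}\label{greenformula}
 (-f'',f)=\|f'\|^2+
 \sum_{k\in I}\bigl((f'\bar f)(x_k+)-(f'\bar f)(x_k-)\bigr),
\end{equation}
where the series converges absolutely.
\end{prop}

\begin{proof}
Put $h:=\min\{d_*,1\}$. Cut $\dR$ into open intervals $\Delta$ with
lengths in $[h,2h]$, so that every $x_k$ is a cut point. The Sobolev
inequality on $(0,1)$, rescaled, gives
\[
 \sup_\Delta\bigl(|f|^2+|f'|^2\bigr)
 \le C_h\int_\Delta\bigl(|f|^2+|f''|^2\bigr)\,dx .
\]
Thus the left-hand sides have a finite sum over all $\Delta$, which
proves every convergence assertion. Integrating by parts on each
$\Delta$ and adding gives \eqref{greenformula}.
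\end{proof}

\section{Operators with $\delta$-interactions}\label{secdelta}

\subsection{The case of infinitely many interactions}
Let $I=\dN$. Put $d_0^{-1}:=0$ and
$a_k:=\alpha_k+d_{k-1}^{-1}+d_k^{-1}$. The Jacobi matrix introduced in
\cite{GO} is
\begin{equation}\label{S}
 S=\begin{pmatrix}
 a_1&-d_1^{-1}&0&\dots\\
 -d_1^{-1}&a_2&-d_2^{-1}&\dots\\
 0&-d_2^{-1}&a_3&\dots\\
 \dots&\dots&\dots&\dots
 \end{pmatrix}.
\end{equation}
By \eqref{gap} it differs from $\diag(\alpha_k)$ by a bounded
symmetric matrix, so it is self-adjoint on
$\dom(S)=\{y\in l^2:\{\alpha_ky_k\}\in l^2\}$.

Let $l^2_\alpha$ be the $l^2$-space with weights $1+|\alpha_k|$.
The form
\[
 s[y]:=\sum_kd_k^{-1}|y_{k+1}-y_k|^2+\sum_k\alpha_k|y_k|^2
\]
is bounded on $l^2_\alpha$ and equals $(Sy,y)$ on
$\dom(S)\subset l^2_\alpha$. Finitely supported sequences belong to
$\dom(S)$ and are dense in $l^2_\alpha$. Applying
Proposition~\ref{inertia} to the embeddings of these two subspaces
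into $l^2_\alpha$, we get
\begin{equation}\label{sections}
 \kappa_-(S)=\kappa_-(s)=\sup_n\kappa_-(S_n),
\end{equation}
where $S_n$ is the leading $n\times n$ block of $S$.

\begin{thm}[{\cite[Theorem~3.1]{GO}}]\label{thalpha}
If $X=\{x_k\}_{k=1}^\infty$ satisfies \eqref{gap}, then
$\kappa_-(L_{X,\alpha})=\kappa_-(S)$ for every real sequence $\alpha$.
\end{thm}

The proof starts from the familiar fact that $s[y]$ is the energy of
the piecewise linear function with values $y_k$ at the points $x_k$
(see, e.g., \cite{EKMN}).

\begin{proof}
\textbf{(a)} Let $\cK_0$ be the closed subspace of $L^2(\dR)$ formed
by the functions with mean zero on every interval $(x_k,x_{k+1})$.
For $f\in\dom(L_{X,\alpha})$ put $y_k:=f(x_k)$. Let $u\in\cK_0$ be
obtained from $f'$ by subtracting, on each $(x_k,x_{k+1})$, its mean
value $d_k^{-1}(y_{k+1}-y_k)$. By \eqref{delta}, the $k$th term of the
series \eqref{greenformula} is $\alpha_k|y_k|^2$. Hence
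$Jf:=(u,y)$ belongs to $\cK:=\cK_0\oplus l^2_\alpha$, and
\[
 (L_{X,\alpha}f,f)=\|f'\|^2+\sum_k\alpha_k|y_k|^2=q[Jf],
 \qquad q[(u,y)]:=\|u\|^2+s[y].
\]

\textbf{(b)} Let $(v,z)\in\cK$ be orthogonal to $\ran J$. For
$f\in C_0^\infty(\dR\setminus X)$ we have $Jf=(f',0)$, so $v$ is
constant on each component of $\dR\setminus X$. The constant vanishes
on a bounded component because $v$ has mean zero there, and on an
unbounded one because $v\in L^2(\dR)$. Thus $v=0$. Next, let
$\chi\in C_0^\infty(\dR)$ equal $1$ near $x_k$ and $0$ near the other
points of $X$. The function
$f(x)=\chi(x)(1+\frac12\alpha_k|x-x_k|)$ satisfies \eqref{delta}, and
orthogonality to $Jf$ gives $z_k=0$. So $\ran J$ is dense.

\textbf{(c)} By Proposition~\ref{inertia},
$\kappa_-(L_{X,\alpha})=\kappa_-(q)$. The maps $(u,y)\mapsto y$ and
$y\mapsto(0,y)$ take negative subspaces injectively to negative
subspaces, so $\kappa_-(q)=\kappa_-(s)$. It remains to use
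\eqref{sections}.
\end{proof}

\begin{cor}[{\cite[Theorem~3.3]{GO}}]
If $\alpha_k<-2(d_{k-1}^{-1}+d_k^{-1})$ for all $k$ in a set $K$ of
$m$ indices, then $\kappa_-(L_{X,\alpha})\ge m$. Equality holds when
the remaining strengths are non-negative.
\end{cor}

\begin{proof}
Since $s[y]\le\sum_k(\alpha_k+2d_{k-1}^{-1}+2d_k^{-1})|y_k|^2$, the
sequences supported in $K$ form a negative subspace. Under the second
assumption, $s\ge0$ on the sequences vanishing on $K$, and these form
a subspace of codimension $m$.
\end{proof}

The algorithm of \cite{GO} uses the sequence $\gamma$ given by
\begin{equation}\label{gamma}
 \gamma_1:=a_1,\qquad
 \gamma_{k+1}:=\begin{cases}
 a_{k+1}-d_k^{-2}\gamma_k^{-1},&\gamma_k\ne0,\infty,\\
 \infty,&\gamma_k=0,\\
 a_{k+1},&\gamma_k=\infty.
 \end{cases}
\end{equation}
Let $\kappa_-(\gamma)$ count its negative terms and $N_\infty(\gamma)$
its infinite terms.

\begin{thm}[{\cite[Theorem~3.5]{GO}}]\label{thgamma}
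Under the assumptions of Theorem~\ref{thalpha},
\[
 \kappa_-(L_{X,\alpha})=\kappa_-(\gamma)+N_\infty(\gamma).
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thalpha} and \eqref{sections}, it is enough to show
that $\kappa_-(S_n)$ is the number of negative or infinite terms among
$\gamma_1,\dots,\gamma_n$. We carry out the elimination of \cite{GO}
by completing squares. Put $y_{n+1}:=0$, $r_{n+1}:=0$ and, for
$k\le n$ with $\gamma_k\ne\infty$,
\[
 r_k:=\gamma_k|y_k|^2+\sum_{j=k+1}^n
 \bigl(a_j|y_j|^2-2d_{j-1}^{-1}\re(y_{j-1}\bar y_j)\bigr).
\]
Then $r_1=(S_ny,y)$. If $k=n$, then $r_k=\gamma_n|y_n|^2$. If $k<n$,
then
\begin{align*}
 r_k&=\gamma_k|w|^2+r_{k+1},
 & w&:=y_k-(d_k\gamma_k)^{-1}y_{k+1}
 &&(\gamma_k\ne0),\\
 r_k&=\re(w\bar y_{k+1})+r_{k+2},
 & w&:=a_{k+1}y_{k+1}-2d_k^{-1}y_k-2d_{k+1}^{-1}y_{k+2}
 &&(\gamma_k=0).
\end{align*}
In both cases $w$ can replace $y_k$ as a coordinate. The first
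identity splits off a negative square exactly when $\gamma_k<0$. The
second splits off
$\frac14|w+y_{k+1}|^2-\frac14|w-y_{k+1}|^2$, whose one negative square
is counted by $\gamma_{k+1}=\infty$. Applying these identities
successively, starting from $k=1$, proves the claim.
\end{proof}

\subsection{The case of finitely many interactions}
Let $I=\{1,\dots,n\}$ and put $d_0^{-1}=d_n^{-1}:=0$. With this
convention the formulas above define $a_1,\dots,a_n$, an $n\times n$
matrix $S$ with form $s$, and a sequence
$\gamma=\{\gamma_k\}_{k=1}^n$.

\begin{thm}[{cf.\ \cite[Theorems~3.8 and~3.9]{GO}}]
For finite $X$,
\[
 \kappa_-(L_{X,\alpha})=\kappa_-(S)=\kappa_-(\gamma)+N_\infty(\gamma).
\]
\end{thm}

\begin{proof}
The proof of Theorem~\ref{thalpha} applies with $l^2_\alpha=\dC^n$;
the only change is that $\dR\setminus X$ has two unbounded components.
The second equality is the computation in the proof of
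Theorem~\ref{thgamma}, with $S_n=S$.
\end{proof}

\section{Operators with $\delta'$-interactions}

We now prove \eqref{main}. Nothing from Section~\ref{secdelta} is
used.

\begin{thm}[{\cite[Theorem~4.1]{GO}}]\label{thbeta}
If $X=\{x_k\}_{k\in I}$ satisfies \eqref{gap}, then
$\kappa_-(L_{X,\beta})=\kappa_-(\beta)$ for every real sequence
$\beta=\{\beta_k\}_{k\in I}$, the value $\infty$ included.
\end{thm}

\begin{proof}
Put $\nu:=dx+\sum_k|\beta_k|\delta_k$ and $\cK:=L^2(\dR,\nu)$. Let
$\sigma$ be the function equal to $-1$ at the points $x_k$ with
$\beta_k<0$ and to $1$ elsewhere, so that
$\sigma\,d\nu=dx+\sum_k\beta_k\delta_k$. Multiplication by $\sigma$ is
a bounded self-adjoint operator in $\cK$. Its negative spectral
subspace consists of the functions supported on the atoms $x_k$ with
$\beta_k<0$. Hence $\kappa_-(\sigma)=\kappa_-(\beta)$.

\textbf{(a)} Let $f\in\dom(L_{X,\beta})$. By \eqref{deltaprime}, $f'$
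extends to a continuous function $Jf$ on $\dR$, and the $k$th term of
the absolutely convergent series \eqref{greenformula} is
$\beta_k|f'(x_k)|^2$. Therefore $Jf\in\cK$ and
\begin{equation}\label{formbeta}
 (L_{X,\beta}f,f)=\|f'\|^2+\sum_k\beta_k|f'(x_k)|^2
 =(\sigma Jf,Jf)_\cK .
\end{equation}

\textbf{(b)} The range of $J$ contains every
$\varphi\in C_0^\infty(\dR)$ with $\int\varphi\sigma\,d\nu=0$. Indeed,
$f(x):=\int_{(-\infty,x)}\varphi\sigma\,d\nu$ then has compact
support, derivative $\varphi$ off $X$, and jump $\beta_k\varphi(x_k)$
at $x_k$, so that $f\in\dom(L_{X,\beta})$ and $Jf=\varphi$.

Let $g\in\cK$ be orthogonal to $\ran J$. The linear functional
$\varphi\mapsto\int\varphi\bar g\,d\nu$ on $C_0^\infty(\dR)$ vanishes
on the kernel of $\varphi\mapsto\int\varphi\sigma\,d\nu$, and so it is
a multiple of the latter. Thus, for some $c\in\dC$, the locally finite
measure $(\bar g-c\sigma)\,d\nu$ annihilates $C_0^\infty(\dR)$ and is
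therefore zero. It follows that $|g|=|c|$ $\nu$-almost everywhere.
Since $\nu(\dR)=\infty$, this forces $g=0$. So $\ran J$ is dense
in $\cK$.

\textbf{(c)} By (a), (b) and Proposition~\ref{inertia},
$\kappa_-(L_{X,\beta})=\kappa_-(\sigma)=\kappa_-(\beta)$.
\end{proof}

\begin{rem}\label{measures}
The same proof gives the more general \cite[Theorem~5.1]{EKMT}. Let
$\omega$ be a real, locally finite measure on $\dR$, singular with
respect to $dx$. Put $\nu:=dx+|\omega|$ and write
$dx+d\omega=\sigma\,d\nu$ with $\sigma=\pm1$. The operator in question
is $Hf=-g'$, defined on those $f\in L^2(\dR)$ for which
$df=g\sigma\,d\nu$ with $g$ locally absolutely continuous and
$g'\in L^2(\dR)$. By \cite[Section~3]{EKMT}, $H$ is self-adjoint and
the compactly supported functions in $\dom(H)$ form a core.

Proposition~\ref{inertia}, applied to the embedding of this core into
$\dom(H)$ with the graph norm, shows that $\kappa_-(H)$ can be
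computed from the form $(Hf,f)$ on the core. There we put $Jf:=g$ and
integrate by parts:
\[
 (Hf,f)=\int g\,d\bar f=(\sigma Jf,Jf)_{L^2(\nu)}.
\]
The primitives used in step (b) lie in the core, so that step shows
again that $\ran J$ is dense. Hence
$\kappa_-(H)=\kappa_-(\sigma)=\dim L^2(\dR,\omega_-)$, which is the
number of points in the support of the negative part $\omega_-$
of~$\omega$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden,
\emph{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea,
Providence, 2005.

\bibitem{AN1} S.~Albeverio, L.~Nizhnik, \emph{On the number of negative
eigenvalues of a one-dimensional Schr\"odinger operator with point
interactions}, Lett. Math. Phys. \textbf{65} (2003), 27--35.

\bibitem{AN2} S.~Albeverio, L.~Nizhnik, \emph{Schr\"odinger operators
with a number of negative eigenvalues equal to the number of point
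interactions}, Methods Funct. Anal. Topology \textbf{9} (2003),
273--286.

\bibitem{BH} D.~Baidiuk, S.~Hassi, \emph{Completion, extension,
factorization, and lifting of operators with a negative index},
arXiv:1403.5133.

\bibitem{BN} J.~F.~Brasche, L.~Nizhnik, \emph{One-dimensional
Schr\"odinger operators with $\delta'$-interactions on a set of
Lebesgue measure zero}, arXiv:1112.2545.

\bibitem{BSW} D.~Buschmann, G.~Stolz, J.~Weidmann,
\emph{One-dimensional Schr\"odinger operators with local point
interactions}, J. Reine Angew. Math. \textbf{467} (1995), 169--186.

\bibitem{EKMT} J.~Eckhardt, A.~Kostenko, M.~Malamud, G.~Teschl,
\emph{One-dimensional Schr\"odinger operators with
$\delta'$-interactions on Cantor-type sets}, J. Differential Equations
\textbf{257} (2014), 415--449; arXiv:1401.7581.

\bibitem{EKMN} P.~Exner, A.~Kostenko, M.~Malamud, H.~Neidhardt,
\emph{Spectral theory of infinite quantum graphs}, arXiv:1705.01831.

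\bibitem{GK} F.~Gesztesy, W.~Kirsch, \emph{One-dimensional
Schr\"odinger operators with interactions singular on a discrete set},
J. Reine Angew. Math. \textbf{362} (1985), 28--50.

\bibitem{Gl} I.~M.~Glazman, \emph{Direct Methods of Qualitative
Spectral Analysis of Singular Differential Operators}, Israel Program
for Scientific Translations, Jerusalem, 1965.

\bibitem{GO} N.~Goloschapova, L.~Oridoroga, \emph{On the negative
spectrum of one-dimensional Schr\"odinger operators with point
interactions}, Integral Equations Operator Theory \textbf{67} (2010),
1--14. Theorem numbers refer to arXiv:0903.1180.

\bibitem{KM1} A.~Kostenko, M.~Malamud, \emph{1--D Schr\"odinger
operators with local interactions on a discrete set}, arXiv:0908.3542.

\bibitem{KM2} A.~Kostenko, M.~Malamud, \emph{1--D Schr\"odinger
operators with local point interactions: a review}, arXiv:1303.4055.

\bibitem{KM3} A.~Kostenko, M.~Malamud, \emph{Spectral theory of
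semibounded Schr\"odinger operators with $\delta'$-interactions},
arXiv:1212.1691.

\end{thebibliography}

\end{document}
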